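\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\nd}[1]{\|#1\|_{\mathrm{ND}}}

\title[Multilinear Oscillatory Integrals]
{Multilinear Oscillatory Integrals \\ Via Elimination of Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Christ's decay theorem for multilinear oscillatory integral forms is given
a short proof, with an explicit condition of general position.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi_j:\R^m\to\R^{\kappa_j}$, $1\le j\le n$, be surjective linear maps
with nullspaces $\V_j$, where $1\le\kappa_j\le m-1$. Fix a cutoff
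$\eta\in C_0^\infty(\R^m)$ and an integer $D\ge1$. This note concerns the forms
\begin{equation}\label{form}
I(P;f_1,\dots,f_n)=\int_{\R^m}e^{iP(x)}\prod_{j=1}^n f_j(\pi_j(x))\,\eta(x)\,dx,
\end{equation}
in which $f_j\in L^\infty(\R^{\kappa_j})$ and $P$ is a polynomial. All phases
in this note are real polynomials of degree at most $D$, and $\norm{p}$ is the
sum of the absolute values of the coefficients of $p$.

A phase $c+\sum_j q_j\circ\pi_j$, with $c$ constant and $q_j$ polynomials, is
called degenerate. Such a phase can be absorbed into the functions $f_j$, and
so produces no cancellation. Let $\nd{P}$ be the distance from $P$ to the space
of degenerate phases, and write $\langle t\rangle=(1+t^2)^{1/2}$. The family
$\{\V_j\}$ has the \emph{uniform power decay property} if for each $D$ there is
$\gamma>0$ such that
\begin{equation}\label{decay}
|I(P;f_1,\dots,f_n)|\le C\langle\nd{P}\rangle^{-\gamma}\prod_{j=1}^n\norm{f_j}_\infty
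\end{equation}
for every $\eta$, with $C$ independent of $P$ and of the $f_j$.

Christ, Li, Tao, and Thiele \cite{cltt} asked whether nondegeneracy always
implies power decay. They proved \eqref{decay} when every $\kappa_j=m-1$, and
for families in general position when every $\kappa_j=1$ and $n<2m$. Christ and
Oliveira e Silva \cite{cos} treated three subspaces of codimension $\kappa$ in
$\R^{2\kappa}$; further special cases are in \cite{dmv}. Christ \cite{christ}
proved \eqref{decay} for generic families satisfying
$2\max_j\kappa_j+\sum_j\kappa_j\le2m$. His argument splits the subspaces
repeatedly until all have codimension one, follows an exceptional variety
through the splittings, and finally invokes \cite{cltt}. We prove his theorem
directly, in the following slightly stronger form.

\begin{theorem}\label{thm:main}
Suppose that $\{\V_j\}$ is in general position, and that
\begin{equation}\label{hypothesis}
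2\max_j\kappa_j+\sum_j\kappa_j\le 2m+1.
\end{equation}
Then $\{\V_j\}$ has the uniform power decay property. The exponent $\gamma$
depends only on $D$ and the codimensions $\kappa_j$.
\end{theorem}

General position has an explicit meaning here. For $S\subset\{1,\dots,n\}$ put
$\kappa_S=\sum_{j\in S}\kappa_j$ and $\V_S=\bigcap_{j\in S}\V_j$, with
$\V_\emptyset=\R^m$.

\begin{definition}\label{defn:general}
$\{\V_j\}$ is in general position if $\V_S$ has codimension $\kappa_S$
whenever $\kappa_S\le m$. Equivalently, $x\mapsto(\pi_j(x))_{j\in S}$ is
surjective for all such $S$.
\end{definition}

For each such $S$, the condition fails exactly when the maximal minors of a
$\kappa_S\times m$ matrix vanish, and it holds for suitable coordinate
subspaces. The excluded families therefore form an analytic subvariety of
positive codimension in the product of Grassmann manifolds, as the theorem of
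\cite{christ} requires. That theorem is stated without $\eta$, for $f_j$
supported in bounded sets $B_j$. It follows by taking $\eta=1$ on
$\bigcap_j\pi_j^{-1}(B_j)$, which is bounded if $\bigcap_j\V_j=\{0\}$. (If
$\bigcap_j\V_j\ne\{0\}$, a cutoff is needed for the integral to converge.) When
every $\kappa_j=1$, \eqref{hypothesis} says that $n<2m$, so the $L^\infty$ form
of the corresponding theorem of \cite{cltt} is reproved along the way.

The plan is the one used in \cite{cltt} for $\kappa_j=1$: slice the integral
into trilinear forms, replace one function by a polynomial exponential, and
induct on $n$. What we add is a short proof of the required trilinear
inequality in every dimension, and the observation that \eqref{hypothesis}
makes the slicing possible with no prior reduction of dimension. Two devices
are borrowed from additive combinatorics. One is the change of variables in the
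symmetry argument of Green and Tao \cite[\S6]{gtU3}. The other is the
replacement of a function by a dual function, as in Peluse and Prendiville
\cite{pp} and in the ``stashing'' of Manners \cite{manners}. It takes the place
of the absorption argument of \cite{cltt,christ}.

The only result about oscillatory integrals that we quote is van der Corput's
lemma, in the form given in \cite[Proposition~2.1]{sw}. If $p$ is a real
polynomial of degree at most $D$ on $\R^d$, and $\psi\in C^1$ is supported in
$\{|t|\le r\}$, then
\begin{equation}\label{vdc}
\Big|\int_{\R^d}e^{ip}\,\psi\Big|
\le C_{d,D,r}\,\langle\norm{p-p(0)}\rangle^{-1/D}\,\norm{\psi}_{C^1}.
\end{equation}

Constants $C$ may vary from line to line, but never depend on the coefficients
of a phase or on the bounded functions being integrated. Those functions are
taken to be Borel and defined everywhere.

\section{An example}

The mechanism is already visible in the form
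\[
\iint_{\R^k\times\R^k}e^{i\,Mu\cdot v}F(u)G(v)f(u+v)\,\eta(u,v)\,du\,dv,
\]
where $M$ is a real matrix. If $M$ is symmetric, then
$Mu\cdot v=q(u+v)-q(u)-q(v)$ with $q(y)=\frac12My\cdot y$. The form is then
controlled by the supremum of the Fourier transform of $fe^{iq}$.

For general $M$, remove $G$ by Cauchy--Schwarz. This creates a second copy $w$
of the variable $u$. Now substitute $v=z-u-w$. Each remaining function depends
only on $(z,u)$ or only on $(z,w)$, and up to terms of these two kinds the
phase is
\[
Mw\cdot u-Mu\cdot w .
\]
For fixed $z$ this is a bilinear oscillatory integral, which is small if $M$ is
far from symmetric. Thus, whatever $M$ may be, the form is small unless $f$
correlates with a polynomial exponential.

In \S\ref{section:elimination} we formulate this conclusion for arbitrary
polynomial phases, and reduce Theorem~\ref{thm:main} to an inductive step. The
trilinear inequality is proved in \S\ref{section:trilinear}, and the inductive
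step in \S\ref{section:induction}.

\section{Elimination}\label{section:elimination}

For $f\in L^1(\R^k)$ define
\[
\norm{f}_*=\sup_q\Big|\int_{\R^k}fe^{iq}\Big|,
\]
the supremum being over all real polynomials $q$ of degree at most $D$. This
quantity is unchanged when $f$ is translated or conjugated. Set
\[
\theta_k=\big(8D(2k+1)+1\big)^{-1}.
\]

\begin{proposition}\label{prop:trilinear}
Let $a\in C_0^\infty(\R^k\times\R^k)$ be supported where $|u|,|v|\le r$. Let
$Q$ be a real polynomial of degree at most $D$, and let $F,G,f$ be bounded in
modulus by $1$, with $f\in L^1(\R^k)$. Then
\[
T=\iint e^{iQ(u,v)}F(u)G(v)f(u+v)\,a(u,v)\,du\,dv
\]
satisfies $|T|\le C\norm{f}_*^{\theta_k}$, where $C$ depends only on $k,D,r$
and an upper bound for $\norm{a}_{C^{2k+1}}$.
\end{proposition}

This will be used to remove the last factor from \eqref{form}, under the
following condition. It is a version of Cauchy--Schwarz complexity one, in the
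sense of \cite{gtlinear}.

\begin{definition}
The index $n$ is removable if $\{1,\dots,n-1\}$ is the union of two disjoint,
possibly empty, sets $S',S''$ such that
$\pi_n(\V_{S'})=\pi_n(\V_{S''})=\R^{\kappa_n}$.
\end{definition}

\begin{proposition}\label{prop:induction}
If $n$ is removable and $|f_j|\le1$ for all $j$, then
\[
|I(P;f_1,\dots,f_n)|^2
\le C\sup_q|I(P+q\circ\pi_n;f_1,\dots,f_{n-1})|^{\theta_{\kappa_n}},
\]
where $q$ ranges over real polynomials of degree at most $D$ on
$\R^{\kappa_n}$. The form on the right is defined by $\pi_1,\dots,\pi_{n-1}$
and the same cutoff $\eta$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove \eqref{decay} with $\gamma=D^{-1}\prod_j(\theta_{\kappa_j}/2)$ by
induction on $n$. For $n=0$ it is \eqref{vdc}.

Let $n\ge1$ and $K=\max_j\kappa_j$. Distribute the indices $1,\dots,n-1$ one at
a time between $S'$ and $S''$, always adding to a set whose current sum of
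codimensions is least. Then $|\kappa_{S'}-\kappa_{S''}|\le K$. Hence for $S=S'$
and for $S=S''$,
\[
2(\kappa_S+\kappa_n)\le\sum_{j<n}\kappa_j+K+2\kappa_n
\le\sum_{j\le n}\kappa_j+2K\le2m+1,
\]
so that $\kappa_S+\kappa_n\le m$. By general position, $\pi_n(x)$ can be
prescribed arbitrarily while $\pi_j(x)=0$ for all $j\in S$. Thus $n$ is
removable.

The family $\V_1,\dots,\V_{n-1}$ inherits the hypotheses of the theorem. For
every $q$, the distance from $P+q\circ\pi_n$ to the phases degenerate for this
smaller family is at least $\nd{P}$. After normalizing $\norm{f_j}_\infty=1$,
Proposition~\ref{prop:induction} and the induction hypothesis therefore give
\eqref{decay}.
\end{proof}

Only removability was used. So \eqref{decay} holds for any family in which each
index $j$ is removable relative to $\V_1,\dots,\V_j$. The configuration of
\cite{cos} is one such family.

\section{Proof of Proposition~\ref{prop:trilinear}}\label{section:trilinear}

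We may suppose that $F,G$ vanish outside the ball of radius $r$. By absorbing
$e^{iQ(u,0)}$ into $F$ and $e^{i(Q(0,v)-Q(0,0))}$ into $G$, we may also suppose
that
\begin{equation}\label{normalized}
Q(u,0)\equiv Q(0,v)\equiv0.
\end{equation}
Define polynomials
\begin{align*}
\Phi(z,u,w)&=Q(u,z-u-w)-Q(w,z-u-w),\\
\Psi(z,u,w,u',w')&=\Phi(z,u,w)-\Phi(z,u',w)-\Phi(z,u,w')+\Phi(z,u',w'),
\end{align*}
and let $N=\langle\norm{\Psi}\rangle$. We will show that
\begin{align}
|T|^8&\le CN^{-1/D},\label{first}\\
|T|&\le CN^{2k+1}\norm{f}_*.\label{second}
\end{align}
Raising \eqref{first} to the power $D(2k+1)$ and multiplying by \eqref{second}
gives $|T|^{1/\theta_k}\le C\norm{f}_*$, which is the proposition.

\begin{proof}[Proof of \eqref{first}]
By Cauchy--Schwarz in $v$,
\[
|T|^2\le C\iiint e^{i(Q(u,v)-Q(w,v))}F(u)\overline{F(w)}\,
f(u+v)\overline{f(w+v)}\,a(u,v)\overline{a(w,v)}\,du\,dw\,dv.
\]
Substitute $v=z-u-w$, so that $u+v=z-w$ and $w+v=z-u$. This gives
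\[
|T|^2\le C\iiint e^{i\Phi(z,u,w)}H_z(u)\overline{H_z(w)}\,b(z,u,w)\,du\,dw\,dz,
\]
where $H_z(u)=F(u)\overline{f(z-u)}$ is bounded by $1$, and
$b=a(u,z-u-w)\overline{a(w,z-u-w)}$ is supported where $|z|,|u|,|w|\le3r$.
Cauchy--Schwarz in $(z,u)$ removes $H_z(u)$ and duplicates $w$. A final
application, in $(z,w,w')$, removes $\overline{H_z(w)}H_z(w')$ and duplicates
$u$. The result is
\[
|T|^8\le C\int_{\R^{5k}}e^{i\Psi}\,
b(z,u,w)\,\overline{b(z,u',w)}\;\overline{b(z,u,w')}\,b(z,u',w').
\]
Since $\Psi(0)=0$, \eqref{first} follows from \eqref{vdc}.
\end{proof}

For \eqref{second} we must know which phases have $\Psi\equiv0$. They solve the
classical symmetric cocycle equation, which is easily integrated.

\begin{lemma}\label{lemma:cocycle}
If $Q$ satisfies \eqref{normalized} and $\Psi\equiv0$, then
$Q(u,v)=q(u+v)-q(u)-q(v)$ for some real polynomial $q$ of degree at most $D$.
\end{lemma}

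\begin{proof}
Evaluating $\Psi$ at $u'=w'=0$ and $z=u+v+w$ gives
\begin{equation}\label{cocycle}
Q(u,v)-Q(w,v)+Q(w,u+v)-Q(u,v+w)=0.
\end{equation}
The case $v=0$ shows that $Q(w,u)=Q(u,w)$. Let $p(y)=\nabla_wQ(w,y)|_{w=0}$.
Differentiating \eqref{cocycle} at $w=0$, and then using the symmetry of $Q$,
we find
\[
\nabla_vQ(u,v)=p(u+v)-p(v),\qquad \nabla_uQ(u,v)=p(u+v)-p(u).
\]
Therefore $Q(u,v)=\int_0^1\frac{d}{dt}Q(tu,tv)\,dt=q(u+v)-q(u)-q(v)$, where
$q(y)=\int_0^1y\cdot p(ty)\,dt$.
\end{proof}

\begin{proof}[Proof of \eqref{second}]
The map $Q\mapsto\Psi$ is linear on the finite-dimensional space of phases
satisfying \eqref{normalized}, so it is bounded below on a fixed complement of
its nullspace. By Lemma~\ref{lemma:cocycle}, then,
\[
Q(u,v)=q(u+v)-q(u)-q(v)+R(u,v),\qquad \norm{R}\le C\norm{\Psi}.
\]
Consequently
\[
T=\iint (Fe^{-iq})(u)\,(Ge^{-iq})(v)\,(fe^{iq})(u+v)\,(ae^{iR})(u,v)\,du\,dv.
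\]
The $C^{2k+1}$ norm of $ae^{iR}$ is at most $CN^{2k+1}$, and hence so is the
$L^1(\R^{2k})$ norm of its Fourier transform. Expand $ae^{iR}$ by Fourier
inversion, and absorb each character $e^{i\xi\cdot u}e^{i\zeta\cdot v}$ into
the first two factors. By Plancherel's theorem, each of the resulting
convolution forms has modulus at most
\[
\norm{F}_2\norm{G}_2\,\sup_{\omega\in\R^k}
\Big|\int f(y)e^{i(q(y)+\omega\cdot y)}\,dy\Big|\le C\norm{f}_*.
\]
Integration with respect to $(\xi,\zeta)$ yields \eqref{second}.
\end{proof}

\section{The inductive step}\label{section:induction}

It remains to prove Proposition~\ref{prop:induction}. Write $k=\kappa_n$. Fix
$P$ and $f_1,\dots,f_{n-1}$, and set $J(h)=I(P;f_1,\dots,f_{n-1},h)$. We first
show that
\begin{equation}\label{control}
|J(h)|\le C\norm{h}_*^{\theta_k}
\qquad\text{whenever $h\in L^1(\R^k)$ and $|h|\le1$.}
\end{equation}

Since $n$ is removable, $\pi_n$ has linear right inverses
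$L':\R^k\to\V_{S'}$ and $L'':\R^k\to\V_{S''}$. Choose
$\chi\in C_0^\infty(\R^{2k})$ with $\int\chi=1$. In the integral defining
$J(h)$, replace $x$ by $x+L'u+L''v$ and average against $\chi(u,v)$. The
factors with $j\in S''$ do not depend on $v$, and those with $j\in S'$ do not
depend on $u$. Thus
\[
J(h)=\int_{\R^m}\Big(\iint e^{iP(x+L'u+L''v)}F_x(u)G_x(v)\,
h(\pi_n(x)+u+v)\,a_x(u,v)\,du\,dv\Big)\,dx,
\]
where
\begin{gather*}
F_x(u)=\prod_{j\in S''}f_j(\pi_j(x+L'u)),\qquad
G_x(v)=\prod_{j\in S'}f_j(\pi_j(x+L''v)),\\
a_x(u,v)=\eta(x+L'u+L''v)\,\chi(u,v).
\end{gather*}
The amplitudes $a_x$ are supported in a common ball, are uniformly bounded in
$C^{2k+1}$, and vanish identically for $x$ outside a fixed bounded set.
Proposition~\ref{prop:trilinear}, applied to the inner integral for each $x$,
gives \eqref{control}.

Next, integration over the fibers of $\pi_n$ represents $J$ as
$J(h)=\int_{\R^k}gh$. The dual function $g$ satisfies $|g|\le C$ and is
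supported in the compact set $\pi_n(\operatorname{supp}\eta)$. By
Cauchy--Schwarz, followed by \eqref{control} with $h=\overline g/C$,
\[
|J(f_n)|^2\le C\int|g|^2=C\,J(\overline g)\le C\norm{g}_*^{\theta_k}.
\]
Finally, for each polynomial $q$,
\[
\int ge^{iq}=J(e^{iq})=I(P+q\circ\pi_n;f_1,\dots,f_{n-1}),
\]
so $\norm{g}_*$ is the supremum of the moduli of these forms.
Proposition~\ref{prop:induction} is proved, and with it
Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{9}

\bibitem{christ}
M.~Christ, \emph{Multilinear oscillatory integrals via reduction of dimension},
preprint (2011), arXiv:1107.2352.

\bibitem{cltt}
M.~Christ, X.~Li, T.~Tao, and C.~Thiele, \emph{On multilinear oscillatory
integrals, nonsingular and singular}, Duke Math. J. \textbf{130} (2005),
321--351.

\bibitem{cos}
M.~Christ and D.~Oliveira e Silva, \emph{On trilinear oscillatory integrals},
Rev. Mat. Iberoam. \textbf{30} (2014), 667--684.

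\bibitem{dmv}
D.~Dong, D.~Maldague, and D.~Villano, \emph{Special cases of power decay in
multilinear oscillatory integrals}, preprint (2019), arXiv:1904.05428.

\bibitem{gtU3}
B.~Green and T.~Tao, \emph{An inverse theorem for the Gowers $U^3(G)$ norm},
Proc. Edinb. Math. Soc. (2) \textbf{51} (2008), 73--153.

\bibitem{gtlinear}
B.~Green and T.~Tao, \emph{Linear equations in primes}, Ann. of Math. (2)
\textbf{171} (2010), 1753--1850.

\bibitem{manners}
F.~Manners, \emph{True complexity and iterated Cauchy--Schwarz}, preprint
(2021), arXiv:2109.05731.

\bibitem{pp}
S.~Peluse and S.~Prendiville, \emph{Quantitative bounds in the nonlinear Roth
theorem}, Invent. Math. \textbf{238} (2024), 865--903.

\bibitem{sw}
E.~M. Stein and S.~Wainger, \emph{Oscillatory integrals related to Carleson's
theorem}, Math. Res. Lett. \textbf{8} (2001), 789--800.

\end{thebibliography}

\end{document}
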